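\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mteo}{Main Theorem}
\newtheorem{coromain}{Corollary}
\renewcommand{\thecoromain}{\Alph{coromain}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\out}{{\cdots}\,\ell\,{\cdots}}

\title[Flipped IETs with a prescribed permutation]{Minimal non uniquely ergodic flipped IETs with a prescribed permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a signed permutation with flips that admits a minimal interval exchange transformation, and let $h$ be the non-orientable genus of its suspension. We show that, for each $1\le r\le\lfloor h/2\rfloor-1$, the minimal exchanges with permutation $\pi$ and exactly $r$ ergodic probability measures are dense among all minimal exchanges with permutation $\pi$. When $h$ is even, no other value of $r$ occurs. Thus non unique ergodicity, found by Linero Bas and Soler L\'opez for certain permutations of ten intervals, occurs densely for every such permutation of genus at least six.
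\end{abstract}

\maketitle

\section{Introduction}

Keynes and Newton \cite{KN} and Keane \cite{Ke} discovered that a minimal interval exchange transformation (IET) can have several ergodic measures. In the oriented case this is understood permutation by permutation. The number of ergodic measures is at most the genus of the suspension \cite{Ka,Ve}, and Fickenscher \cite{Fi} attained this bound in every Rauzy class. Bestvina, Chaika and Hensel \cite{BCH} solved the corresponding problem for all strata of laminations on orientable surfaces.

With flips, minimality itself is exceptional \cite{No}, and Rauzy induction may leave a permutation with no way back. Linero Bas and Soler L\'opez \cite{LS} answered a question from \cite{GLMPZ} by constructing minimal flipped IETs of ten intervals with two ergodic measures, along an explicit path of the Rauzy graph. They asked for a bound on the number of measures in terms of the permutation. They later proved that four intervals are too few for non unique ergodicity \cite{LS4}. There are also transitive examples, obtained as towers over oriented IETs \cite{ST}. In this paper we treat all permutations at once.

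We use the conventions of \cite{LS}. A vector $\lambda\in\R_+^n$, $n\ge2$, divides $(0,l)$ into open intervals $I_i=(a_i,a_{i+1})$ of lengths $\lambda_i$. Given a signed permutation $\pi$, the IET $T=(\lambda,\pi)$ moves $I_i$ isometrically to the place $|\pi(i)|$, and reverses it (a \emph{flip}) when $\pi(i)<0$. The map $T$ is undefined at $a_2,\dots,a_n$, and $T^{-1}$ is undefined at $n-1$ points $b_2<\dots<b_n$. An orbit consists of all the forward and backward iterates that are defined, and $T$ is \emph{minimal} if every orbit is dense. Put
\begin{align*}
\M(\pi)&=\{\lambda:(\lambda,\pi)\text{ is minimal}\},\\
\M_r(\pi)&=\{\lambda\in\M(\pi):(\lambda,\pi)\text{ has exactly $r$ ergodic probability measures}\}.
\end{align*}

Attach $n$ bands to $[0,l]\times[0,1]$, the $i$-th one joining $I_i\times\{1\}$ to $T(I_i)\times\{0\}$ according to $T$. We obtain a surface $\B$, with an oriented foliation whose leaves follow the orbits. Capping its $s$ boundary circles with discs gives a closed surface $\Sigma$, which depends only on $\pi$. If $\pi$ has a flip, $\Sigma$ is a connected sum of
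\[
h(\pi)=n+1-s
\]
projective planes. We call $h(\pi)$ the \emph{genus} of $\pi$.

\begin{mteo}
Let $\pi$ be a signed permutation with at least one flip and with $\M(\pi)\ne\emptyset$, and let $h=h(\pi)$. Then $\M_r(\pi)$ is dense in $\M(\pi)$ for every $1\le r\le\lfloor h/2\rfloor-1$. If $2r\ge h$, then $\M_r(\pi)$ is empty.
\end{mteo}

\begin{coromain}\label{C:A}
Let $\pi$ and $h$ be as above.
\begin{enumerate}
\item If $h\ge6$, every minimal IET with permutation $\pi$ is a limit of minimal non uniquely ergodic IETs with the same permutation.
\item If $h$ is even, the numbers of ergodic measures that occur for $\pi$ are exactly $1,\dots,h/2-1$.
\item For the permutation $(-3,-4,-5,-6,-7,-8,-9,10,1,-2)$ of \cite{LS}, these numbers are $1,2,3,4$.
\end{enumerate}
\end{coromain}

So the question of \cite{LS} has an exact answer for each permutation of even genus. In odd genus we leave the single value $r=(h-1)/2$ undecided. The proof also tells which permutations satisfy the hypothesis. The terms in the next statement are defined in Sections~\ref{S:diagrams} and~\ref{S:triads}.

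\begin{coromain}\label{C:B}
For any $\pi$ with a flip, $\M(\pi)$ has the same closure as the set of periodic length vectors with a single cylinder, that cylinder having a triad. In particular, $\pi$ admits a minimal IET if and only if such a vector exists.
\end{coromain}

We work with small perturbations of periodic IETs instead of Rauzy paths, and several ingredients have earlier models. Cylinder diagrams and the splitting off of a simple cylinder come from Kontsevich and Zorich \cite{KZ}. Keeping several measures apart by larger and larger twists is the method of \cite{Ke,Ga}, and our ordering of the cylinders resembles the triangular configurations of \cite{BCH}. The approximation of distinct ergodic measures by disjoint curves, or by disjoint loops of words, appears in \cite{LM,DF,EGPS}. Approximation by two-sided curves was proved for laminations by Erlandsson, Gendulphe, Pasquinelli and Souto \cite{EGPS}, and in part by Khan \cite{Kh}. The paper \cite{EGPS} also bounds the number of ergodic measures of laminations without one-sided leaves by about $3h/2$. Our upper bound adapts Katok's isotropy argument \cite{Ka}. The main new work is to create and renew many cylinders, starting from an arbitrary permutation, without ever producing a M\"obius band.

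Section~\ref{S:diagrams} describes the perturbations. Section~\ref{S:triads} shows how to destroy any connection while keeping all the cylinders, and Section~\ref{S:adding} shows how to increase their number. Section~\ref{S:transversals} supplies the periodic starting points and the upper bound. The Main Theorem and its corollaries are proved in Section~\ref{S:proof}, and the last section lists open problems.

\section{Periodic IETs, diagrams and moves}\label{S:diagrams}

From now on $\pi$ is a fixed signed permutation with a flip.

\subsection{Known facts}
The \emph{visiting vector} of an orbit segment counts its visits to $I_1,\dots,I_n$. Divided by the sum of its entries, it is the \emph{frequency vector}. Distances are taken in the maximum norm. A \emph{connection} is a finite orbit $b_j,Tb_j,\dots,T^mb_j=a_i$, with $m\ge0$.

An IET is minimal if and only if it has no connection. Indeed, without connections Rauzy induction never stops and meets only irreducible permutations, which implies minimality \cite[Theorem 1(4)]{LS}.

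Let $T$ be minimal. We use the following standard facts. Invariant probability measures have no atoms and have full support. Weak limits of averages along longer and longer orbit segments are invariant. If $\mu$ is invariant and $\nu(\mu)=(\mu(I_i))_i$, then $x\mapsto\mu(0,x)$ conjugates $T$ to $(\nu(\mu),\pi)$. Finally, $\mu\mapsto\nu(\mu)$ is injective (see \cite[Theorem 1(3)]{LS}), so its image is a simplex whose vertices correspond to the ergodic measures.

\subsection{Diagrams}
Suppose that every $b_j$ starts a connection. We call these $n-1$ connections \emph{edges}. Their complement consists of finitely many open intervals permuted by $T$, and each cycle of intervals is a \emph{cylinder}. We say that $\lambda$ is \emph{periodic} if, in addition, each cylinder suspends to an annulus in $\B$, rather than a M\"obius band, and both boundary circles of the annulus contain edges. These circles are the \emph{faces} of the cylinder.

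In the direction of the leaves, a face runs alternately along edges and along arcs of $\partial\B$. We record it as a cyclic word in the edges. The collection of these words, grouped in pairs, is the \emph{diagram} of $\lambda$. Each edge occurs exactly twice in it. An edge with both occurrences on a cylinder $C$ is a \emph{loop} of $C$. A loop is \emph{transverse} if it occurs once on each face, and \emph{lateral} otherwise.

Let $w(C)$ be the width of $C$, and $v(C)$ the visiting vector of one period. Then $\lambda=\sum_Cw(C)v(C)$. The vectors $v(C)$ are linearly independent: a relation would let us change the widths without changing $\lambda$, whereas $\lambda$ determines the widths. We write $\Delta(\lambda)$ for the simplex spanned by the frequency vectors of the cylinders.

\subsection{Moves and splittings}
Slit $\B$ along each edge, except for a short final piece. What remains is the family of annuli, touching along $n-1$ short contacts. At a contact two strips merge and then separate. We may change the widths of the strips between contacts, provided that the total widths entering and leaving each contact agree. Closing the slits again gives the surface of an IET $(\lambda',\pi)$ with the same permutation.

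We use this as follows. Choose some edges, called \emph{gates}, and label the two occurrences of each gate $e$ as $e^-$ and $e^+$. At the contact of $e$, let a ribbon of small width $\varepsilon$ pass from the face carrying $e^-$ to the face carrying $e^+$. Along a face the ribbon behaves like a stack: at $e^+$ a layer is added on the outside, and at $e^-$ the outermost layer is removed. The gates cut the faces into \emph{segments}. We need three kinds of faces with gates.

\begin{itemize}
\item A \emph{balanced face} has as many signs $+$ as signs $-$. The ribbon runs over the old cylinder from each $+$ to the $-$ that matches it as a closing parenthesis. The segments that it does not cover stay on the old face.
\item An \emph{entry face} is $p^+S_1$ or $p^+S_1\,q^-S_2\,r^+S_3$. In the first case the ribbon enters at $p$, borders $S_1$ and goes inside the cylinder. In the second, the piece entering at $p$ borders $S_1$ and leaves at $q$. The piece entering at $r$ borders $S_3$, is covered at $p$, reappears along $S_2$, and goes inside.
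\item An \emph{exit face} is $p^-S_1$ or $p^-S_1\,q^-S_2\,r^+S_3$. In the first case the ribbon comes from inside, borders $S_1$ and leaves at $p$. In the second, the piece coming from inside borders $S_2$, then $S_1$, and leaves at $q$. The piece entering at $r$ borders $S_3$ and leaves at $p$.
\end{itemize}

We always require the pieces to form one closed ribbon. In a \emph{move of $C$}, the cylinder $C$ has an entry face and an exit face, all other faces are balanced, and the number of gates is odd. We take $\varepsilon=w(C)/N$ with $N$ a large integer, so that the ribbon spirals across $C$ and uses all of it. In a \emph{splitting}, all faces are balanced and the number of gates is even.

\begin{lemma}\label{L:move}
A move or a splitting gives a periodic vector $\lambda'$. The ribbon becomes a cylinder $C'$, which replaces $C$ in a move and is additional in a splitting. The other cylinders keep their visiting vectors. Moreover:
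\begin{enumerate}
\item The faces of $C'$ are obtained by listing the segments in the order in which the ribbon borders them, changing face at each gate and when crossing $C$.
\item If the gates are met in the cyclic order $e_1,\dots,e_k$, they are replaced by the edges $[e_ie_{i+1}]$. Here $[ef]$ starts where $e$ started and ends where $f$ ended, so it occurs just after the two segments that ended at $e$. All other edges persist.
\item Each balanced face with gates shares a new edge with $C'$. In a move, the new edge $\ell$ that follows the ribbon across $C$ is a transverse loop of $C'$.
\item We have $\lambda'\to\lambda$ as $\varepsilon\to0$. In a move, the visiting vectors of $C'$ and $\ell$ are $Nv(C)+O(1)$. Any other new edge $[ef]$ runs along a sequence of old edges, from $e$ to $f$, that does not depend on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the contact of a gate, the ribbon passes between the merging point and the separating point. So the side of the ribbon that was outermost before the gate is innermost after it. The outermost side also changes between the entry face and the exit face. The total number of changes is even. Hence the ribbon closes up into an annulus, and (1) holds.

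The leaf issuing from the start of $e_i$ follows one side of the ribbon until it runs into the end of $e_{i+1}$. At the other contacts the merging and separating points stay on one leaf. This accounts for $n-1$ connections and proves (2).

On a balanced face, a lowest layer of the ribbon is separated from the old cylinder by a new edge. The edge $\ell$ separates consecutive turns of the spiral, which meet it with opposite sides. This gives (3).

Finally, the ribbon makes $N+O(1)$ turns in $C$, and the rest of its route is fixed. We have $\lambda'=\lambda-w(C)v(C)+\varepsilon v(C')$ in a move, and $\lambda'=\lambda+\varepsilon v(C')$ in a splitting. This gives (4).
\end{proof}

After a move we keep the name $C$ for $C'$. We also keep the name of a set of edges containing the gates, replacing these by the new edges. Segments are carried intact, so we usually omit from the words the edges that play no role. The rules are invariant under \emph{time reversal}, which reads all words backwards and exchanges the signs.

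\section{Triads and admissible diagrams}\label{S:triads}

\subsection{Triads}
A \emph{triad} $(u,x,y)$ of a cylinder consists of a transverse loop $u$ and one lateral loop on each face. The faces are then
\[
L=u\,\alpha\,x\,\beta\,x\,\gamma,\qquad R=u\,\alpha'\,y\,\beta'\,y\,\gamma'.
\]
The six segments are the \emph{corners} of the triad. We arrange them in the hexagon $\alpha,\beta,\gamma,\gamma',\beta',\alpha'$, where neighbours end at the same edge or begin at the same edge. The \emph{distance} between corners is measured in this hexagon.

The \emph{triad move} has gates $u^+x^-x^+$ on $L$ and $u^-y^-y^+$ on $R$. Its ribbon borders $\alpha\,|\,\gamma\,\beta\,|\,\beta'\alpha'\,|\,\gamma'\,|$, where bars mark the changes of face. Renaming $[xy],[ux],[yu]$ as $u,x,y$, we obtain
\begin{equation}\label{E:triad}
L=u\,\gamma'\,x\,\gamma\,x\,\beta,\qquad R=u\,\beta'\,y\,\alpha'\,y\,\alpha .
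\end{equation}
So the triad survives, and its corners undergo a reflection of the hexagon. Exchanging the names of the two faces is another reflection. Together they generate a group of order six, simply transitive on the corners. It is transitive on unordered pairs at distance $2$, and on those at distance $3$. Pairs at distance $1$ form the two orbits of $\{\alpha,\beta\}$ and $\{\beta,\gamma\}$, which time reversal exchanges.

\subsection{Ears}
Regard the faces as vertices of a graph, each edge joining the faces on which it occurs. An \emph{ear} of a cylinder $H$ is a path of distinct edges that begins and ends at faces of $H$, and whose intermediate faces are distinct and not in $H$. Its length is its number of edges.

\begin{lemma}\label{L:ear}
Consider an ear of a cylinder $H$ with faces $L,R$. Assume one of the following.
\begin{enumerate}
\item[(a)] $H$ has a transverse loop $u$ and $R=u\,\alpha'y\,\beta'y\,\gamma'$. The ear has even length, one end on $L$, and the other in $\alpha'$ or $\gamma'$.
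\item[(b)] $H$ has a triad, none of whose edges is in the ear.
\end{enumerate}
Then, after at most one triad move, there is a move of $H$ that leaves $H$ with a triad. Its gates are the edges of the ear and some of the loops named in the hypothesis.
\end{lemma}

\begin{proof}
The ribbon follows the ear, so each intermediate face has one $+$ and one $-$. Let $p,q$ be the end edges of the ear. By Lemma~\ref{L:move}(3), it suffices to find lateral loops on both new faces.

(a) By time reversal, let $p$ occur in $\gamma'$. Use $R=p^+S_1\,y^-\beta'\,y^+S_3$ and $L=q^-S$. Both $S_1$ and $S$ contain $u$ and go to the same face, so $u$ becomes lateral. The two segments ending at $p$ are $S_3$ and the last intermediate one. Both go to the other face, which therefore has a lateral loop too.

(b) Suppose first that the ends lie on different faces. If the length is odd, use only the ear as gates. The contents of $L$ and $R$ go to different faces, so $x$ and $y$ serve. If the length is even, apply (a), exchanging the names of the faces if necessary. This is possible unless the ends are in $\beta$ and $\beta'$, and then it becomes possible after \eqref{E:triad}.

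Suppose now that both ends lie on one face, say $L$, and use $L=u^+S_1\,p^-S_2\,q^+S_3$. If the length is even, put only $u^-$ on $R$. Then $S_1,S_2,S_3$ go to one face and the content of $R$ goes to the other, so $x$ and $y$ serve. If the length is odd, put $u^-y^-y^+$ on $R$. Then $S_3,\gamma'$ go to one face and $\beta',\alpha'$ to the other, so $[up]$ and $[yu]$ serve.
\end{proof}

\subsection{Admissible diagrams}
A diagram, or its length vector, is \emph{admissible} if the cylinders can be numbered $C_1,\dots,C_r$ so that:
\begin{itemize}
\item $C_1$, called the \emph{hub}, has a triad;
\item each face of $C_j$, $j\ge2$, shares an edge with a face of some $C_i$, $i<j$.
\end{itemize}
For each face outside the hub we fix one such edge, its \emph{parent edge}. Following parent edges from a face gives its \emph{chain}, which ends on the hub.

Lemma~\ref{L:move} has the following consequence.
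\begin{enumerate}
\item[$(*)$] After a move of $C$, a face of another cylinder either shares a new edge with $C$, or is unchanged. In the second case, the other occurrence of each of its edges stays on its face or passes to $C$.
\end{enumerate}
In particular, triad moves and Lemma~\ref{L:ear}, applied to the hub, preserve admissibility. The next lemma moves the other cylinders.

\begin{lemma}\label{L:exchange}
Let $H$ be the hub of an admissible diagram and $C$ another cylinder. Suppose that the chains of the two faces of $C$ have no common face outside $H$. Then there is a sequence of moves, with gates in the set formed by the triad and the chains, such that:
\begin{enumerate}
\item every edge of the chains is used as a gate;
\item the final diagram is admissible, with $H$ and $C$ in the first two places in some order, and the other cylinders in their previous order;
\item the content of each face of $C$, apart from its parent edge, ends intact on $H$ or $C$. If both chains have length one, it ends on the new hub.
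\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be the total length of the chains. Let $p,q$ be their last edges, and $d$ the distance between the corners in which these occur. We make a move of $C$ whose ribbon leaves $H$ at $p$, descends one chain, crosses $C$, and returns along the other chain to $q$.

By triad moves, time reversal and the choice of the names $p,q$, we put the faces of $H$ in the form shown below. The table also gives the gates, and the faces of $H$ after the move. In row 4, $X_1X_2=xx$.
\[
\begin{array}{c|c|c|l|l}
 &t&d&\text{faces $L,R$ before}&\text{faces $L,R$ after}\\ \hline
1&\text{even}&3&u^+x\,x\,p^-,\quad u^-q^+y\,y&[up],\quad [qu]\\
2&\text{even}&2&u^+x\,p^-x,\quad u^-q^+y\,y&[up]\,x,\quad [qu]\\
3&\text{odd}&3&u^+x^-x^+p^-,\quad u^-q^+y\,y&[ux][xp],\quad [qu]\\
4&\text{odd}&\le2&u\,X_1\,p^-X_2\,q^+,\quad u\,y\,y&[qp]\,X_2,\quad u\,y\,y\\
5&\text{even}&0&u\,x^-x^+p^-q^+,\quad u\,y\,y&[qx][xp],\quad u\,y\,y\\
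6&\text{even}&1&u\,p^-x^+q^+x^-,\quad u\,y\,y&[xp],\quad u\,y\,y
\end{array}
\]
In every row the ribbon is connected and the number of gates is odd. By Lemma~\ref{L:move}, the new faces of $C$ are as follows, where $\out$ stands for what is collected outside $H$.
\[
\begin{array}{c|l|l}
 &\text{first face}&\text{second face}\\ \hline
1&y\,y\,[up]\out&[qu]\,x\,x\out\\
2&y\,y\,[up]\out&[qu]\,x\out\\
3&y\,y\,[ux]\out&[qu][xp]\out\\
4&u\,X_1\out&[qp]\out\\
5&u\,[xp]\out&[qx]\out\\
6&[qx][qx]\,u\out&[xp]\out
\end{array}
\]

In row 1, $C$ has the triad $(\ell,x,y)$. In rows 2 and 3, the two edges shown on $L$ form an ear of $C$ that satisfies Lemma~\ref{L:ear}(a), so one more move gives $C$ a triad. In these rows $C$ is the new hub, and both faces of $H$ share an edge with it.

In rows 4--6, let $g$ be the bracketed edge on the second face of $C$. We make a move of $H$ with gates $u,\ell,g$.

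In rows 4 and 5 the ribbon leaves $R$ at $u$, follows the first face of $C$ up to $\ell$, follows the second face up to $g$, and enters $L$. The part of the first face from $u$ to $\ell$ goes to the same face as the content of $L$, and the content of $R$ goes to the other. So $x$ in row 4, or $[xp]$ in row 5, is lateral on the face opposite to $y$.

In row 6 the ribbon leaves $L$ at $g$, follows the second face up to $\ell$, follows the first face up to $u$, and enters $R$. Now $[qx]$ is lateral on the face opposite to $y$. So in rows 4--6 the cylinder $H$ has a triad again, and both faces of $C$ share an edge with it.

Together with $(*)$, this proves (1), (2) and the first part of (3). Suppose that both chains have length one. Then $t=2$, and we are in row 1, 2, 5 or 6. In rows 1 and 2 the old contents of $C$ stay on $C$. In rows 5 and 6, after the first move, one of them lies just before $\ell$ on the face containing $[xp]$, and the other just after $\ell$ on the other face. The second ribbon borders both, so they pass to $H$.
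\end{proof}

\begin{proposition}\label{P:destroy}
For every edge $z$ of an admissible diagram there is a finite sequence of moves that uses $z$ as a gate and ends in an admissible diagram.
\end{proposition}

\begin{proof}
We first prove a claim by induction on $j\ge2$. \emph{Let $F$ be a face of $C_j$. There is a sequence of moves, whose gates have both occurrences on the first $j$ cylinders, that uses the parent edge of $F$ as a gate and brings the rest of $F$ to the hub. The result is admissible after renumbering the first $j$ cylinders.}

Suppose that the chains of the two faces of $C_j$ meet outside the hub, for the first time at a face $F'$ of $C_i$. Then $1<i<j$. Apply the claim to $F'$. This does not touch the faces of later cylinders, and afterwards the two chains reach the hub without meeting. So we may always apply Lemma~\ref{L:exchange} to $C_j$. If the content of $F$ does not end on the hub, it ends on the second cylinder. The chains of this cylinder can be taken to be single new edges, and a second application of Lemma~\ref{L:exchange} proves the claim.

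The claim settles the case where $z$ is a parent edge, and a triad move settles the case where $z$ is in the triad. Otherwise, follow the chains from the two faces on which $z$ occurs. If they have no common face outside the hub, they form an ear together with $z$. If they first meet at a face $F$ outside the hub, apply the claim to $F$. The cycle through $z$ and $F$ then becomes an ear. In both cases Lemma~\ref{L:ear}(b) ends the proof.
\end{proof}

\section{Adding cylinders}\label{S:adding}

\subsection{Links}
Let $\E$ be a set of loops of one cylinder, containing a triad. Its occurrences cut the two faces into segments, the \emph{corners} of $\E$. Each corner leads from the end of an edge of $\E$ to the start of an edge of $\E$, and each of these endpoints belongs to two corners. Glued at these points, the corners form a union of circles, the \emph{link} of $\E$. We call $\E$ \emph{connected} if its link is one circle.

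The link of a triad is its hexagon. If there is only one cylinder, the link of the set of all edges is $\partial\B$. Moves and splittings with gates in $\E$ preserve the corners and their endpoints, so they preserve the link.

Let $K\subset\E$ be connected, and view its link as the boundary of a disc. An edge $z\in\E\setminus K$ occurs at two small arcs of this circle. Adding $z$ to $K$ removes these arcs, joins their initial points, and joins their final points. This is the effect of attaching a band to the disc. Consecutive corners point in opposite directions around the circle. Hence the band is twisted exactly when the two corners containing $z$ are at even distance. We then call $z$ \emph{even} for $K$, and otherwise \emph{odd}.

Let $Q$ be the intersection matrix over $\F_2$ of the disc with all these bands. Thus $Q_{zz}=1$ when $z$ is even, and $Q_{zz'}=1$ when the occurrences of $z$ and $z'$ alternate on the circle. The radical of the intersection form of a compact surface is spanned by its boundary circles, with one relation. Therefore
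\begin{equation}\label{E:corank}
\text{the link of $\E$ has $1+\operatorname{corank}Q$ components.}
\end{equation}

\subsection{Planar sets}
A set $K$ of loops is \emph{planar} if it consists of one transverse loop $u$ and of lateral loops, at least one on each face, no two of which alternate along a face. Each face is then $u$ followed by a well-parenthesized word. The \emph{depth} of a corner or a loop is the number of lateral loops of $K$ that enclose it. We call $K$ \emph{flat} if all its loops have depth $0$.

Deleting an innermost loop merges three consecutive corners of the link. So, by induction, a planar set is connected. Neighbouring corners either have depth $0$ and lie on different faces, or lie on one face with depths differing by one. Hence two corners of depth $0$ are at even distance exactly when they lie on the same face.

\begin{lemma}\label{L:planar}
Let $K$ be planar. By triad moves within $K$, which keep it planar, one can achieve either of the following: two given corners have depth $0$; or $K$ is flat.
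\end{lemma}

\begin{proof}
Let $x$ on $L$ and $y$ on $R$ have depth $0$. The corners of $(u,x,y)$ contain well-parenthesized words, so all six rearrangements of them keep $K$ planar.

Suppose that one of the two given corners has positive depth, and choose $x$ or $y$ to enclose it. One of the three opposite pairs of the hexagon contains neither of the given corners. Bring that pair to the position $\{\beta,\beta'\}$. The sum of the two depths drops, which proves the first statement.

For the second, let $x$ be the last loop of depth $0$ on $L$, and $y$ the first on $R$. Showing only letters of $K$, and exchanging the names of the faces, \eqref{E:triad} becomes
\[
(u\,\alpha\,x\,\beta\,x,\ \ u\,y\,\beta'\,y\,\gamma')\longmapsto(u\,\beta'\,y\,y\,\alpha,\ \ u\,\gamma'\,x\,x\,\beta).
\]
If $\beta$ or $\beta'$ contains a letter of $K$, the sum of the depths of the loops drops. Otherwise the outermost blocks of $\alpha$ come one place closer to the end of $L$, and those of $\gamma'$ one place closer to the beginning of $R$. So, on repeating the step, the sum eventually drops unless $K$ is flat.
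\end{proof}

\subsection{The inductive step}

\begin{lemma}\label{L:add}
Suppose that the hub of an admissible diagram has a connected set $\E$ of $2k+1$ loops containing a triad, with $k\ge2$. Then some moves and one splitting lead to an admissible diagram with one more cylinder, whose hub has a connected set of $2k-1$ loops containing a triad.
\end{lemma}

\begin{proof}
Call the hub $H$. Among all diagrams obtained by triad moves within $\E$, and all planar sets $K\subset\E$, choose one with the largest number $m$ of lateral loops.

Every $z\in\E\setminus K$ is odd. Otherwise Lemma~\ref{L:planar} would bring its two occurrences to depth $0$, necessarily on one face, and $K\cup\{z\}$ would be planar. So $Q$ is alternating, and it is nonsingular by \eqref{E:corank}. Its order $2k-m$ is therefore even, and so is $m$.

Our first goal is to create a cylinder $C$, using gates in $\E$, such that:
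\begin{enumerate}
\item[$(\dagger)$] $H$ has a triad in $\E$, each face of $C$ shares an edge of $\E$ with $H$, and no edge of $\E$ occurs twice on one face of $C$.
\end{enumerate}
In each case below, a face of $C$ will consist of one new edge and a segment contained in a corner of a planar set of maximal size. The last condition in $(\dagger)$ then holds, because an edge occurring twice in one corner is even.

\emph{Case 1: $m\ge4$.} Make $K$ flat, and show only its letters. Suppose first that each face has at least two lateral loops, and write
\[
L=u\,F\,zz\,xx,\qquad R=u\,yy\,ww\,G.
\]
The move of the triad $(u,z,y)$ gives $L=u\,ww\,G\,z\,xx\,z$ and $R=u\,yy\,F$. Split with the gates $z^+x^-x^+z^-$. The ribbon borders only the two corners between $z$ and $x$, and $(u,w,y)$ is still a triad. This gives $(\dagger)$.

Otherwise we may write $L=u\,F\,xx\,zz\,ww$ and $R=u\,yy$. Split with the gates $z^-z^+w^-w^+$, and put $g=[zw]$, $g'=[wz]$. The faces are now
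\[
H:\ (g\,g'),\ (u\,yy);\qquad C:\ (g'),\ (u\,F\,xx\,g).
\]
Make the move of $H$ with gates $(g^+g')$, $(u^-yy)$ and $(u^+F\,x^-x^+g^-)$. It gives
\[
H:\ (\ell\,F\,[xg]\,g'),\ (\ell\,yy\,[ux]);\qquad C:\ (g'),\ ([ux][xg]).
\]
Apply Lemma~\ref{L:ear}(a) to the ear $[ux],[xg]$. Then $H$ has a triad, and each face of $C$ contains just one corner of $K$. Again $(\dagger)$ holds.

\emph{Case 2: $m=2$.} Now every triad in $\E$ has maximal size, also after triad moves. So all other edges of $\E$ are odd for it. Since $Q$ is nonsingular, there are edges $v,w$ that alternate on the hexagon of $K=\{u,x,y\}$. By \eqref{E:corank}, the set $\{u,x,y,v,w\}$ is connected.

We can make both $v$ and $w$ transverse. An edge joining corners at distance $3$ is always transverse, and an edge joining corners at distance $1$ can be made so. The only difficulty would arise if $v$ and $w$ joined different pairs at distance $1$. As they alternate, these pairs would share a corner, which we may bring to $\alpha$. Up to names, we would have $L=u\,w\,v\,x\,w\,x$ and $R=u\,v\,y\,y$. But then $v$ would be even for the triad $(u,w,y)$, which is impossible.

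A transverse loop is even for a triad exactly when just one of its occurrences lies in $\beta\cup\beta'$. Apply this to the triads $(u,x,y)$, $(v,x,y)$ and $(w,x,y)$. It follows that the occurrences of $x$ separate two of $u,v,w$ on $L$ if and only if those of $y$ separate them on $R$.

We can now rename $u,v,w$ so that, on both faces, the arc between $v$ and $w$ that avoids $u$ contains neither $x$ nor $y$. Indeed, if $x$ separates one of the three loops from the other two, call that loop $u$. If not, $x$ and $y$ each lie in a single arc, and they exclude at most two of the three pairs.

These two arcs cannot both lead from $v$ to $w$, or both from $w$ to $v$, since they would then form a component of the link. So we may assume that $L$ contains $v\,S\,w$ and $R$ contains $w\,S'\,v$. Split with the gates $v^+S\,w^-$ and $w^+S'\,v^-$. The triad $(u,x,y)$ remains, and $(\dagger)$ holds.

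\emph{End of the proof.} Suppose that a face of $C$ contains an edge $z\in\E$ besides the one given by $(\dagger)$. Then $z$ leads to $H$ or to the other face of $C$, so it lies on an ear of $H$ of length two or three, contained in $\E$. Apply Lemma~\ref{L:ear}(b). Each face of $C$ on the ear loses at least two letters of $\E$ and gains one edge shared with $H$. So $(\dagger)$ persists, and $C$ carries fewer letters of $\E$.

After finitely many steps, each face of $C$ contains exactly one edge of $\E$. The other $2k-1$ edges are loops of $H$ and include a triad. They form a connected set, since forgetting a face of $C$ and its edge only merges three consecutive corners of the link.

The faces of the other cylinders were never touched. Their parent edges that led to $H$ now lead to $H$ or $C$. So the diagram is admissible, with $H$ first and $C$ second.
\end{proof}

\begin{proposition}\label{P:many}
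Let $\lambda$ be periodic with a single cylinder, which has a triad. Then $h\ge4$. For each $1\le r\le\lfloor h/2\rfloor-1$, the vector $\lambda$ is a limit of admissible vectors with $r$ cylinders.
\end{proposition}

\begin{proof}
Let $K$ be the triad, let $Q$ be the matrix of the other $n-4$ edges, and let $\rho$ be its rank. By \eqref{E:corank}, $s=n-3-\rho$. So $h=\rho+4$ and $2(r-1)\le\rho$.

A symmetric matrix of rank $\rho$ over $\F_2$ has nonsingular principal submatrices of every even order up to $\rho$. Indeed, if all its principal minors of order two vanish, then $Q_{ij}=Q_{ii}Q_{jj}$ and $\rho\le1$. Otherwise, pass to the Schur complement of a nonsingular block of order two and use induction.

Adding the corresponding $2(r-1)$ edges to $K$ gives a connected set of $2r+1$ loops. Apply Lemma~\ref{L:add} $r-1$ times, with all perturbations small.
\end{proof}

\section{Closed transversals and ergodic measures}\label{S:transversals}

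Let $T$ be minimal, and let $x$ have an orbit that is infinite in both directions. Suppose that $T^q$ preserves orientation near $x$, and that the open interval $J$ between $x$ and $T^qx$ contains none of $Tx,\dots,T^{q-1}x$. The leaf from $x$ to $T^qx$, closed up by $J$, is a two-sided simple curve $\sigma$ in $\B$. We call it a \emph{closed transversal}. Its class in $H_1(\B;\R)=\R^n$ is the visiting vector $v(\sigma)$ of $x,\dots,T^{q-1}x$.

Choosing a side of $\sigma$ and counting crossings with signs gives a linear form $\varphi_\sigma$ on $H_1(\Sigma;\R)$. Another leaf crosses $\sigma$ once per visit to $J$, always in the same direction. Closing up long generic orbits therefore gives, for a suitable choice of side and every ergodic $\mu$,
\begin{equation}\label{E:flux}
\varphi_\sigma(\nu(\mu))=\mu(J)>0 .
\end{equation}

\begin{lemma}\label{L:transversals}
Let $\mu_1,\dots,\mu_r$ be the ergodic measures of $T$, let $\nu_i=\nu(\mu_i)$, and let $\eta>0$. There are disjoint closed transversals $\sigma_1,\dots,\sigma_r$, with closing intervals $J_i$, such that the frequency vector of $\sigma_i$ is within $2\eta$ of $\nu_i$ and the matrix $(\mu_j(J_i))$ is nonsingular.
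\end{lemma}

\begin{proof}
We may assume that $|\nu_i-\nu_j|>4\eta$ for $i\ne j$. Let $f_m(x)$ be the frequency vector of $x,\dots,T^{m-1}x$, and put $A_i=\{|f_m-\nu_i|\le\eta\}$. By the ergodic theorem, as $m\to\infty$ we have $\mu_i(A_i)\to1$, and $\mu_j(A_i)\to0$ for $j\ne i$. Fix $i$.

\emph{A tower.} The points $T^{-k}a_j$, with $0\le k<m$ and $2\le j\le n$, cut $(0,l)$ into at most $nm$ intervals, called atoms. The function $f_m$ is constant on each. The image of an atom is an atom, unless the atom has an endpoint among $a_1,\dots,a_{n+1}$ or its image contains some $T^{-(m-1)}a_j$. So the atoms form at most $3n$ towers. Within one tower they have equal mass for every invariant measure.

For large $m$, some tower meets $A_i$ in a set of $\mu_i$-measure at least $1/(4n)$. Say this set consists of $t$ atoms, and let $P$ be one of them. Then
\begin{equation}\label{E:tower}
t\,\mu_i(P)\ge\frac1{4n},\qquad \mu_i(P)\ge\frac1{4n^2m},\qquad t\,\mu_j(P)\to0\quad(j\ne i).
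\end{equation}

\emph{A two-sided return.} The first return map $S$ to $P$ is an IET of at most $n+2$ intervals. Call $x\in P$ \emph{closing} if $S$ preserves orientation at $x$, or if $S$ reverses it at both $x$ and $Sx$ and $Sx$ is not between $x$ and $S^2x$. In these cases the orbit from $x$ to $Sx$, or to $S^2x$ respectively, defines a closed transversal.

Among any $n+3$ consecutive points of an $S$-orbit, one is closing. Otherwise $S$ would reverse orientation at all of them, and together with the next point they would form a monotone sequence. Two of them lie in one interval of $S$, so their images come in the opposite order, a contradiction. Hence the closing points have $\mu_i$-measure at least $\mu_i(P)/(n+3)$.

Along an orbit, $f_m$ changes by at most $1/m$ per step. So an excursion from $P$ that leaves $A_i'=\{|f_m-\nu_i|\le2\eta\}$ spends at least $\eta m$ steps outside $A_i$. The levels of the return tower over $P$ are disjoint. Therefore the points of $P$ that leave $A_i'$ before their second return have $\mu_i$-measure at most
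\[
\frac{2(1-\mu_i(A_i))}{\eta m}=o(\mu_i(P)).
\]
Discard them. There is then a continuity interval $P'$ of $S^2$ that contains a remaining closing point $x$ and satisfies $\mu_i(P')\ge c\,\mu_i(P)$, where $c>0$ depends only on $n$. Let $\sigma_i$ be the closed transversal defined by $x$, and let $q$ be its length.

The orbit segment and $J_i$ lie in $A_i'$, so the curves $\sigma_i$ are disjoint. The points $x$ and $T^qx$ lie in one atom, so $\sum_{k<q}f_m(T^kx)=v(\sigma_i)$. Hence the frequency vector of $\sigma_i$ is within $2\eta$ of $\nu_i$.

\emph{The matrix.} The map $S$, or $S^2$, translates $P'$ inside $P$ by some $\delta\ne0$. For an invariant measure $\mu$, all the intervals between $y$ and $y+\delta$, with $y\in\overline{P'}$, have measure $\mu(J_i)$. A number $\kappa$ of consecutive ones cover $P'$ and lie in $P$. Thus
\[
\mu(P')\le\kappa\,\mu(J_i)\le\mu(P).
\]
Multiply the $i$-th row of the matrix by $t\kappa$. By \eqref{E:tower}, its diagonal entry is then at least $c/(4n)$, and its other entries tend to $0$. So the matrix is nonsingular for large $m$.
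\end{proof}

\begin{proposition}\label{P:upper}
If $\M_r(\pi)\ne\emptyset$, then $2r\le h-1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:transversals} and \eqref{E:flux}, the forms $\varphi_{\sigma_i}$ are independent, and so are the images of the $\nu_j$ in $H_1(\Sigma;\R)$. For small $\eta$, the classes of the $\sigma_j$ are then independent too. The curves are simple, two-sided and disjoint, so $\varphi_{\sigma_i}(\sigma_j)=0$ for all $i,j$. Thus a subspace of dimension $r$ lies in one of codimension $r$, and $2r\le\dim H_1(\Sigma;\R)=h-1$.
\end{proof}

\begin{proposition}\label{P:start}
Every $\lambda\in\M(\pi)$ is a limit of periodic vectors with a single cylinder, which has a triad.
\end{proposition}

\begin{proof}
We may rescale length vectors freely. Write $\lambda=\sum t_i\nu_i$ with $t_i\ge0$.

\emph{Reduction to an ergodic vector.} Take the curves of Lemma~\ref{L:transversals} and positive integers $M_i$. If $\sigma_i$ is given by $x,\dots,T^qx$, insert intervals of length $M_i|J_i|$ in the domain of $T$ at $x,\dots,T^{q-1}x$, and in its range at $Tx,\dots,T^qx$. This gives the IET $T_1$ with permutation $\pi$ and lengths $\lambda+\sum M_i|J_i|v(\sigma_i)$.

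The orbits of $T_1$ are those of $T$, except that each arrival in $J_i$ is preceded by $M_i$ turns through the inserted intervals. So $T_1$ is a tower over $T$ and has no connections. The measure $\mu_1$ extends to an ergodic measure of $T_1$, with vector proportional to
\[
\nu_1+\sum_iM_i\,\mu_1(J_i)\,v(\sigma_i).
\]
All the $\mu_1(J_i)$ are positive. So for small $\eta$ and suitable large $M_i$, this direction is as close to that of $\lambda$ as we wish. It is therefore enough to approximate the vector $\nu$ of an ergodic measure of a minimal IET, which we call $T$ again.

\emph{One cylinder.} Let $\sigma$ be a closed transversal $x,\dots,T^qx$ with frequency vector close to $\nu$. The IET $(v(\sigma),\pi)$ permutes its $q$ unit intervals as $T$ permutes $x,\dots,T^{q-1}x$, with $T^qx$ replaced by $x$. So they form one cycle, whose return map preserves orientation. The lengths are integers, so every $b_j$ starts a connection, and there is one cylinder.

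If this cylinder were a M\"obius band, its width would be two. Then $T^{q/2}$ would reflect the interval between $x$ and $T^{q/2}x$, and $T$ would have a periodic point. A face without edges would be a periodic orbit of the one-sided points $0^+,l^-$. This would produce periodic points for every length vector. So $v(\sigma)$ is periodic. Call its faces $L$ and $R$.

\emph{A transverse loop.} If there were none, the core of the cylinder would separate $\Sigma$. The curve $\sigma$ has the same homology class modulo $2$, so it would separate too. This contradicts \eqref{E:flux}.

\emph{Lateral loops.} If all edges were transverse, adjacent unit intervals would have $L$ on the same side. Then $L$ would be on the left of all of them, or on the right of all of them, and $\pi$ would have no flip. So some face has a lateral loop.

Since $(\nu,\pi)$ is minimal, no $b_j$ equals an $a_i$ for lengths near $\nu$. So every edge has at least two points. Each face consists of $q$ one-sided points, which are the points of its edges and possibly $0^+$ and $l^-$. Transverse loops contribute equally to the two faces, and a lateral loop contributes at least four points to one. Hence the other face also has a lateral loop.
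\end{proof}

\section{Proof of Main Theorem}\label{S:proof}

\subsection{Renewing all the edges}

\begin{lemma}\label{L:renew}
Let $\lambda$ be admissible, $\eta>0$ and $k\ge1$. There is an admissible $\lambda'$, with the same number of cylinders, such that:
\begin{enumerate}
\item $|\lambda'-\lambda|<\eta$, and corresponding vertices of $\Delta(\lambda')$ and $\Delta(\lambda)$ are within $\eta$;
\item every edge of $\lambda'$ has more than $k$ points, and its frequency vector is within $\eta$ of $\Delta(\lambda')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a sequence of moves starting at $\lambda$, call an edge \emph{long} if it is created as the edge $\ell$ of a move. Call it \emph{heavy} if it is long, or if it is $[ef]$ with $e$ or $f$ heavy.

A move replaces $e_1,\dots,e_k$ by the edges $[e_ie_{i+1}]$, with indices taken cyclically, and one of these is long. So the number of heavy edges never decreases, and it increases whenever some gate is not heavy. After at most $n-1$ applications of Proposition~\ref{P:destroy}, we reach an admissible diagram whose edges are all heavy.

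This sequence of moves depends only on the diagram, and not on the integers $N$. By Lemma~\ref{L:move}(4), the visiting vector of each final edge is a nonempty sum of visiting vectors of long edges, up to an error bounded independently of these integers. Choose the integers one after another, each large enough. Then $\lambda$ and the vertices move as little as we wish. Also, every long edge is as long as we wish, with frequency vector as close as we wish to a vertex. This proves (1) and (2).
\end{proof}

\begin{proposition}\label{P:limit}
Every admissible vector with $r$ cylinders is a limit of vectors in $\M_r(\pi)$.
\end{proposition}

\begin{proof}
Let $\lambda^0$ be the vector, and let $U_0\subset\R_+^n$ be a compact neighbourhood of it. Choose $\eta_k>0$ with $\sum\eta_k$ so small that the vertices of $\Delta(\lambda^0)$ stay independent when each is moved by at most $\sum\eta_k$.

Given $\lambda^{k-1}$ and $U_{k-1}$, apply Lemma~\ref{L:renew} with some $\eta\le\eta_k$ to obtain $\lambda^k$ in the interior of $U_{k-1}$. Then choose a compact neighbourhood $U_k\subset U_{k-1}$ of $\lambda^k$ and an integer $M_k$ such that, for each $\lambda\in U_k$:
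\begin{enumerate}
\item[(i)] $(\lambda,\pi)$ has no connection with at most $k$ points;
\item[(ii)] for each cylinder $C$ of $\lambda^k$, it has an orbit segment with visiting vector $v(C)$;
\item[(iii)] all its orbit segments of length $M_k$ have frequency vectors within $2\eta_k$ of $\Delta(\lambda^k)$.
\end{enumerate}

Conditions (i) and (ii) hold near $\lambda^k$ by continuity. For (iii), consider an itinerary of fixed length that occurs for parameters arbitrarily close to $\lambda^k$. By compactness it is followed by a point under $(\lambda^k,\pi)$, if either one-sided value is allowed at the endpoints of the intervals. Such a path stays in one cylinder or runs along a succession of edges. So (iii) follows from Lemma~\ref{L:renew}(2), with the edges long, $M_k$ large and then $U_k$ small.

Take $\lambda\in\bigcap U_k$ and $T=(\lambda,\pi)$. By (i), $T$ is minimal. The simplices $\Delta(\lambda^k)$ converge to a simplex $\Delta$ with $r$ independent vertices. Integrating (iii) shows that $\nu(\mu)\in\Delta$ for every invariant probability measure $\mu$. The lengths of the segments in (ii) tend to infinity, so each vertex of $\Delta$ is $\nu(\mu)$ for some invariant $\mu$. Thus the simplex of invariant measures is exactly $\Delta$, and $\lambda\in\M_r(\pi)\cap U_0$.
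\end{proof}

\subsection{End of the proof}
Let $\lambda\in\M(\pi)$ and $1\le r\le\lfloor h/2\rfloor-1$. By Proposition~\ref{P:start}, $\lambda$ is a limit of one-cylinder vectors with a triad. By Proposition~\ref{P:many}, these are limits of admissible vectors with $r$ cylinders. By Proposition~\ref{P:limit}, these in turn are limits of vectors in $\M_r(\pi)$. The last assertion of the Main Theorem is Proposition~\ref{P:upper}. \qed

\subsection{Proof of the corollaries}
Items (1) and (2) of Corollary~\ref{C:A} are immediate. For (3), $\M(\pi)$ is nonempty by \cite{LS}. Following $\partial\B$, one meets in cyclic order the points
\[
b_3,a_2,b_5,a_4,b_7,a_6,b_9,a_8,b_{10},a_7,b_8,a_5,b_6,a_3,b_4,a_9,b_2,a_{10}.
\]
So $s=1$ and $h=10$, and (2) applies.

In Corollary~\ref{C:B}, one inclusion is Proposition~\ref{P:start}. The other is Proposition~\ref{P:limit} with $r=1$, whose proof does not assume that $\M(\pi)$ is nonempty. \qed

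\section{Conclusions and further directions}

For a flipped permutation of even genus that admits a minimal IET, the genus alone determines the possible numbers of ergodic measures, and each of these numbers occurs densely.

For odd $h$, the largest number is $(h-3)/2$ or $(h-1)/2$, and we do not decide between them. Our construction reserves a Klein bottle for the two lateral loops of the triad. The complement of $(h-1)/2$ cylinders, if connected, has only one crosscap, so that value needs a different renewal mechanism.

One may also ask for the analogue of the Main Theorem for non-orientable foliations on non-orientable surfaces. This would be a counterpart of \cite{BCH}, with a prescribed train track in place of a prescribed stratum.

\end{document}
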